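\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Par}{\mathbf{Par}}
\newcommand{\Sub}{\operatorname{Sub}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{axC}{Axiom C}
\newtheorem*{axDa}{Axiom D1}
\newtheorem*{axDb}{Axiom D2}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Bases for universal algebra satisfying the axiom of choice}
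\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Universal algebra over $\Set$ owes much of its simplicity to the splitting of
surjections. We determine the structure of the locally presentable categories
in which epimorphisms split, and of the exact ones in which regular
epimorphisms split. In the pointed case, such a category is the product of a
spectral Grothendieck category and the category of projective objects and
partial maps of a Boolean \'etendue. In general there is a similar
decomposition over each support. We deduce a Wedderburn--Artin theorem for
Lawvere theories, and we classify the monads with rank all of whose algebras
are free.
\end{abstract}

A Lawvere theory describes structure carried by a set. Lack and Rosick\'y
\cite{LR} developed a version of the subject with three parameters: the
category $\K$ whose objects carry the structure, a base of enrichment, and a
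class $\Phi$ of limits governing the arities. They point out that over $\Set$
finite products and finite limits lead to the same monads, because finitary
endofunctors of $\Set$ preserve sifted colimits, and that other bases cannot
be expected to behave so well.

The reason for this good behaviour is that surjections split, and that has
consequences at every arity. Let $\K$ be exact and locally presentable. If
regular epimorphisms split in $\K$, then every monad on $\K$ preserves them
and has an exact, cocomplete category of algebras \cite[Theorem~4.3.5]{Bor}.
If they do not, then some accessible endofunctor fails to preserve them
(Proposition~\ref{prop:endo}). So the bases satisfying the axiom of choice are
those over which quotients behave classically whatever the arities. Our aim
is to find out what these bases are.

Three kinds of example present themselves.

\paragraph{Sets.} More generally, we can take the topos $\Sh(\BB)$ of sheaves
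on a complete Boolean algebra $\BB$.

\paragraph{Pointed sets.} More generally, we can take the category
$\Sh(\BB)_*$ of pointed sheaves. If exactness is not required, we can also
take pointed sets on which a group acts freely away from the base point.
Both are instances of the category $\Par(\T)$ of projective objects and
partial maps in a Boolean \'etendue $\T$.

\paragraph{Vector spaces and affine spaces.} More generally, we can take a
spectral category $\A$, meaning a Grothendieck category in which short exact
sequences split, or any slice $\A/W$ of one.

\medskip
We shall prove that there are no other kinds, and that these three cannot
interact. The main results are as follows.

\paragraph{The pointed bases.} A pointed locally presentable category has all
its epimorphisms split if and only if it has the form $\A\times\Par(\T)$. It
is exact with split regular epimorphisms if and only if it has the form
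$\A\times\Sh(\BB)_*$ (Theorem~\ref{thm:pointed}). No additivity, extensivity,
or exactness of filtered colimits is assumed.

\paragraph{The general bases.} Regular epimorphisms split in an exact locally
presentable category if and only if, for each subterminal $U$, the objects
with support $U$ form a category equivalent to
$$(\A/W)_+\times\Sh(\BB)_+\times\Sh(\BB')_*$$
(Theorem~\ref{thm:general}). The subscript $+$ means that we take the objects
with full support.

\paragraph{The Wedderburn--Artin theorem for theories.} We describe the
many-sorted varieties in which every algebra is projective
(Theorem~\ref{thm:many}), and give an explicit list of the single-sorted ones
(Theorem~\ref{thm:wedderburn}). The question was raised by Campion
\cite{Campion}.

\paragraph{The theories with only free algebras.} Givant \cite{Givant} showed
that the non-trivial finitary varieties in which every algebra is free are
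sets, pointed sets, and vector or affine spaces over a division ring. We
classify the monads with rank having this property. The list is longer,
because certain purely infinite self-injective rings can take the place of
the division ring (Theorem~\ref{thm:free}).

\medskip
Some special cases are classical. Spectral categories were described by
Gabriel and Oberst \cite{GO}, and the Grothendieck toposes satisfying the
axiom of choice are known to be the $\Sh(\BB)$ \cite[Chapter~5]{Johnstone}.
In each of these results the kind of category is given in advance.

The division into an affine and a combinatorial case comes from the model
theory of finitary, single-sorted Horn classes. It appears in the work of
Givant \cite{Givant} and Palyutin \cite{Palyutin} on categoricity, and in the
decomposition of superstable varieties by Hart, Starchenko and Valeriote
\cite{HSV}. Kearnes, Kiss and Szendrei \cite{KKS} gave an algebraic proof and
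a strengthening of Givant's theorem. We use none of these results, but we do
borrow an idea from that literature, where it goes back at least to Baldwin
and Lachlan \cite{BL}: an algebra whose powers are all tame must satisfy
strong cancellation laws. Lemma~\ref{lem:replace} is an infinitary form of
this.

\subsection*{Outline of paper}

Section~\ref{sect:review} recalls the categories that occur in the
classification. Section~\ref{sect:axioms} states our axioms and proves the
replacement lemma on which everything else rests. In Section~\ref{sect:sums}
we use it to add morphisms. The pointed bases are classified in
Section~\ref{sect:pointed} and the general ones in Section~\ref{sect:general}.
The applications to many-sorted and to single-sorted theories occupy
Sections~\ref{sect:many} and~\ref{sect:Lawvere}.

\section{Review of spectral categories and Boolean toposes}\label{sect:review}

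We work in ZFC, and refer to \cite{AR} for locally presentable categories.
Such a category $\K$ has (strong epi, mono) factorizations, and each $\Sub X$
is a small complete lattice. By a \emph{quotient} we mean a strong
epimorphism, and \emph{exact} is meant in the sense of Barr. A category is
\emph{pointed} if it has a zero object, and $\K_*=1/\K$ is the category of
pointed objects of $\K$.

The \emph{support} of $X$ is the image of $X\to1$. We write $\K_U$ for the
full subcategory of objects with support $U$, and $\K_+$ for $\K_1$. Thus
$\K_U=(\K/U)_+$. For an abelian category $\A$, the objects of $(\A/W)_+$ are
the epimorphisms $E\to W$.

We shall use the following description \cite{GO}, \cite[Chapter~XII]{St}. If
$\A$ is spectral with generator $G$, then $R=\A(G,G)$ is von Neumann regular
and right self-injective, and $\A(G,-)$ identifies $\A$ with the category of
non-singular injective right $R$-modules. Every such ring arises in this way.
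Coproducts in $\A$ are injective hulls of direct sums, and every object is a
coproduct of subobjects of $G$.

Let $\BB$ be a complete Boolean algebra. In $\Sh(\BB)$ every epimorphism
splits, and every object is a coproduct of subterminal objects. A map
$U\to\coprod V_j$, with $U,V_j\in\BB$, is a partition of $U$ into parts
$U_j\le V_j$. Each slice of $\Sh(\BB)$ is a topos of the same kind.

A \emph{Boolean \'etendue} is a Grothendieck topos $\T$ having an object $G$
of full support with $\T/G\simeq\Sh(\BB)$ for some $\BB$. Such a topos is
Boolean. An object $P$ is projective exactly when it admits a map to $G$: in
one direction split $P\times G\to P$, and in the other use the fact that
$\T/P$ is a slice of $\Sh(\BB)$. So any object admitting a map to a projective
is projective. Any union of projective subobjects is also projective, since
it can be made disjoint. Let $\Par(\T)$ be the full subcategory of $\T_*$ on
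the objects $P+1$ with $P$ projective. Its morphisms are the partial maps.

\begin{proposition}\label{prop:par}
$\Par(\T)$ is locally presentable and all its epimorphisms split. It is exact
if and only if $\T$ has the form $\Sh(\BB)$, and it is then $\Sh(\BB)_*$.
\end{proposition}

\begin{proof}
$\Par(\T)$ is closed in $\T_*$ under subobjects and unions. It is closed under
products, because the complement of the base point in $\prod(P_i+1)$ is the
union of the inverse images of the $P_i$. So it is reflective.

Let $X=\operatorname{colim}X_i$ be a $\kappa$-directed colimit in $\T_*$ of
objects of $\Par(\T)$, where $\kappa>|\Sub(G+1)^2|$. Then $X$ is the union of
the images of pointed maps $G+1\to X_i\to X$. For each such map, the kernel
pairs of $G+1\to X_j$ are eventually constant in $j$, so its image embeds in
some $X_j$. Thus $X\in\Par(\T)$, and $\Par(\T)$ is locally presentable.

The image of a map into $P+1$ is a retract of $P+1$. So an epimorphism is an
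epimorphism of $\T$, and it splits since $P$ is projective.

Suppose that $\Par(\T)$ is exact. Then the equivalence relation
$(G\times G)+1$ on $G+1$ is the kernel pair of a map $G+1\to P+1$. The image of
this map is $1+1$, so $1$ is projective and $\T$ is a slice of $\T/G$. The
rest is clear.
\end{proof}

\section{Key requirements}\label{sect:axioms}

Our basic assumption is the following.

\begin{axC}
$\K$ is locally presentable, and its strong epimorphisms split.
\end{axC}

For the classification we shall add one of two further conditions.

\begin{axDa}
$\K$ is exact.
\end{axDa}

\begin{axDb}
Every epimorphism in $\K$ is strong.
\end{axDb}

Thus C and D1 together say that $\K$ is exact and locally presentable with
split regular epimorphisms. Similarly, C and D2 say that $\K$ is locally
presentable with split epimorphisms. All three axioms pass to slices.

\begin{proposition}\label{prop:endo}
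Regular epimorphisms split in a locally presentable category $\K$ if and only
if every accessible endofunctor of $\K$ preserves them.
\end{proposition}

\begin{proof}
Every functor preserves split epimorphisms. Conversely, suppose that the
regular epimorphism $p:X\to Y$ does not split, so that $\K(Y,p)$ is not
surjective. If the functor $\K(Y,-)\cdot Z$ sends $p$ to an epimorphism, then
any two parallel maps out of $Z$ are equal. If this holds for all $Z$, then
$\K$ is a preorder and $p$ is invertible, a contradiction.
\end{proof}

For the rest of this section we assume Axiom~C. Given a map
$\coprod_{i\in I}A_i\to Z$, call a family $(y_i:A_i\to X)$ \emph{admissible}
if the induced map $\coprod A_i\to X$ factors through it. By taking for $Z$ a
suitable colimit, we can express in this way any system of equations on the
$y_i$, and also the solvability of such a system in further maps into $X$.

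\begin{lemma}[Replacement]\label{lem:replace}
Let $y$ and $y'$ be families of maps $A_i\to X$. Suppose that $y$ is
admissible, and that so is each family obtained from $y$ by replacing a single
$y_i$ by $y'_i$. Then $y'$ is admissible.
\end{lemma}

\begin{proof}
Regard $y$ and $y'$ as maps out of $A=\coprod A_i$. Choose a regular
$\kappa>|I|$ such that $\K$ is locally $\kappa$-presentable and $A$ is
$\kappa$-presentable. Fix a skeleton of the $\kappa$-presentable objects.
Choose an infinite $\theta=\theta^\kappa$ bounding the number of its
morphisms, and put $\lambda=\theta^+$.

Let $M=X^\lambda$. For $\alpha<\lambda$, let $c_\alpha:A\to M$ have component
$y'$ at $\alpha$ and $y$ elsewhere. The object $M$ is a quotient of a
coproduct $F=\coprod_{s\in S}G_s$ of objects of the skeleton. So there are
$j:M\to F$ and $r:F\to M$ with $rj=1$. Each $jc_\alpha$ factors through a map
$d_\alpha:A\to\coprod_{s\in S_\alpha}G_s$ with $|S_\alpha|<\kappa$.

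By the $\Delta$-system lemma \cite[Theorem~II.1.6]{Kunen}, there is
$\Lambda\subseteq\lambda$ of cardinality $\lambda$ such that any two of the
$S_\alpha$ with $\alpha\in\Lambda$ meet in the same set $S_*$. Up to bijections
fixing $S_*$ pointwise, there are at most $\theta$ possibilities for the data
$(S_\alpha,(G_s)_{s\in S_\alpha},d_\alpha)$. So after shrinking $\Lambda$ we
have $\beta\in\Lambda$ and bijections $S_\alpha\to S_\beta$, for
$\alpha\in\Lambda$, which fix $S_*$, preserve the $G_s$, and carry $d_\alpha$
to $d_\beta$. Together with the identity on the remaining summands, they
define $\varphi:F\to F$ with $\varphi jc_\alpha=jc_\beta$. Hence
$h=\pi_\beta r\varphi j:M\to X$ satisfies $hc_\alpha=y'$ for all
$\alpha\in\Lambda$.

Choose distinct $\alpha_i\in\Lambda$, and let $z_i:A_i\to M$ be the restriction
of $c_{\alpha_i}$. Each component of the family $z$ is $y$ with at most one
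entry replaced. So $z$ is admissible, and therefore so is $hz=y'$.
\end{proof}

For $t:V\to A+B$, $a:A\to X$ and $b:B\to X$, write $t(a,b)$ for $[a,b]t$. The
next result is the term condition of universal algebra.

\begin{corollary}\label{cor:term}
If $t(a,b)=t(a,b')$, then $t(a',b)=t(a',b')$ for every $a'$.
\end{corollary}

\begin{proof}
Apply the lemma to the equation $t(u,v)=t(u,v')$, with $A_1=A$, $A_2=B+B$,
$y=(a;b,b)$ and $y'=(a';b,b')$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $p:X\to Y$ be a quotient, and let $x:A\to X$ be such that $px$ is a split
monomorphism. Then $p$ has a section $s$ with $spx=x$.
\end{proposition}

\begin{proof}
Using a retraction of $px$ we can pass to $\K/A$, so we may suppose that $A=1$.
Put $y=px$. Let $j_1,j_2:Y\to Y+_1Y$ be the cokernel pair of $y$. Choose a
section $\sigma$ of $[j_1,j_2]$, and put $m=\sigma j_1y=\sigma j_2y:1\to Y+Y$.
If $ay=by$, then $[a,b]$ factors through $[j_1,j_2]$, and so $m(a,b)=ay$.

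For a map $a$ out of $Y$, write $\bar a$ for the constant map on $Y$ with value
$ay$. The equation $m(u,v)=m(\bar u,\bar v)$ holds for $(u,v)$ equal to
$(\bar b,\bar a)$, $(a,\bar a)$ and $(\bar b,b)$. By replacement it holds for
$(a,b)$. Thus
$$m(a,b)=n(ay,by),$$
where $n:1\to1+1$ is the image of $m$.

Choose any section $s_0$ of $p$, put $x_0=s_0y$, and let $c:Y\to X$ be constant
at $x$. Since $p[s_0,c]$ and $p[c,s_0]$ factor through $[j_1,j_2]$, the maps
$[s_0,c]\sigma j_1$ and $[c,s_0]\sigma j_2$ are sections of $p$. They send $y$
to $n(x_0,x)$ and $n(x,x_0)$ respectively, while $s_0$ sends $y$ to
$n(x_0,x_0)$.

Now work in $\K/Y$, and call a pair of points $u,v$ of $X$ over $y$ admissible
if some section of $p$ sends $y$ to $n(u,v)$. By replacement $(x,x)$ is
admissible, and $n(x,x)=x$.
\end{proof}

\begin{corollary}\label{cor:pointed}
$\K_*$ satisfies Axiom~C. It satisfies D1 or D2 whenever $\K$ does.
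\end{corollary}

\begin{proof}
The forgetful functor preserves and reflects epimorphisms and quotients, and
creates limits and coequalizers. Apply the proposition with $A=1$.
\end{proof}

\section{Sums and summands}\label{sect:sums}

In this section $\K$ is pointed and satisfies Axiom~C.

\begin{lemma}\label{lem:mono}
The canonical map $\coprod X_i\to\prod X_i$ is a monomorphism.
\end{lemma}

\begin{proof}
Let $t,t':V\to\coprod X_i$ have the same components. The equation $yt=yt'$ holds
for $y=0$, and whenever $y$ is zero on all summands but one. By replacement it
holds for $y=1$.
\end{proof}

Call a family $(f_i:V\to X_i)$ \emph{summable} if it factors through
$\coprod X_i$. When all the $X_i$ are equal to $X$, its \emph{sum}
$\sum f_i:V\to X$ is the composite with the codiagonal. Summability is
preserved by precomposition, by composing the $f_i$ with arbitrary maps
$X_i\to X'_i$, and by passing to subfamilies. The terms of a sum may be
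grouped, and composition distributes over sums on both sides. A map into
$\coprod X_i$ with at most one non-zero component factors through the
corresponding summand.

\begin{lemma}\label{lem:cancel}
If $f+g=f+g'$, then $g=g'$.
\end{lemma}

\begin{proof}
Let $t=(f,g)$ and $t'=(f,g')$. The equation $t(a,b)=t'(a,b)$ holds at $(1,0)$,
$(0,0)$ and $(1,1)$. By replacement it holds at $(0,1)$.
\end{proof}

\begin{lemma}\label{lem:summand}
Every split monomorphism $s:A\to B$ is the inclusion of a summand in a
coproduct $B=A+C$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lift}, the map $[s,1]:A+B\to B$ has a section $(h,x)$
with $hs=1$ and $xs=0$. Since $sh+x=1$, we have $x=x^2$ and $h=h+hx$, whence
$hx=0$. Split $x$ as $s'h'$ through an object $C$. Then $(h,h')$ is summable,
and it is inverse to $[s,s']:A+C\to B$.
\end{proof}

If $q:B\to C$ is a cokernel of $\iota:A\to B$, and $s$ is a section of $q$, we
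call $e=sq$ a \emph{cokernel idempotent} of $\iota$.

\begin{proposition}\label{prop:balanced}
Under Axiom~D2, every monomorphism splits.
\end{proposition}

\begin{proof}
Let $A\to B$ be a monomorphism with cokernel $q:B\to C$ and cokernel idempotent
$e$. Let $\nu:N\to B$ be the kernel of $q$. We first split $\nu$.

Let $j_1,j_2$ be the cokernel pair of $\nu$, and let $\sigma$ be a section of
$[j_1,j_2]$. Write $\sigma j_i=(\alpha_i,\beta_i):B\to B+B$. Since $[q,0]$ and
$[0,q]$ factor through $[j_1,j_2]$, we have $q\alpha_2=q\beta_1=0$. The map
$m=\sigma j_1\nu=\sigma j_2\nu$ has components $\alpha_2\nu$ and $\beta_1\nu$,
whose sum is $\nu$. Therefore
$$m(e,e)=0,\qquad m(1,e)=\alpha_2\nu,\qquad m(e,1)=\beta_1\nu .$$
Work in $\K/C$, and call a pair of endomorphisms $u,v$ of $(B,q)$ admissible if
$m(u,v)=r\nu$ for some $r:(B,0)\to(B,q)$. By replacement $(1,1)$ is
admissible. The resulting $r$ gives a retraction of $\nu$.

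Write $N/A$ for the cokernel of $A\to N$. The composite $B\to N\to N/A$ kills
$A$, hence it kills $N$, and so $N/A=0$. The first coprojection $N\to N+_AN$ is
thus a split monomorphism with zero cokernel. By Lemma~\ref{lem:summand} it is
invertible. So $A\to N$ is an epimorphism, and by D2 it is invertible.
\end{proof}

Under Axiom~D1 we shall need more work to reach the same conclusion. The tool
is an induction principle for spans $r,r':R\to B$, which we write as
$(R;r,r')$.

\begin{lemma}\label{lem:induction}
Assume Axiom~D1, and let $\iota:A\to B$ have cokernel idempotent $e$. Let $\PP$
be a class of spans on $B$ which contains $(B;1,1)$ and $(A;\iota,0)$. Suppose
that $\PP$ is closed under reversal, composition by pullback, coproducts, and
restriction along arbitrary maps $R'\to R$. Then $\PP$ contains $(B;1,e)$.
\end{lemma}

\begin{proof}
Since quotients split, $\PP$ contains the image in $B\times B$ of each of its
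members. So it contains a largest relation $E$. This is an equivalence
relation, and hence is the kernel pair of some map $f$. We have $f\iota=0$, so
$f$ factors through the cokernel of $\iota$, and $fe=f$. Thus $(1,e)$ factors
through $E$.
\end{proof}

\section{Pointed bases}\label{sect:pointed}

Until Theorem~\ref{thm:pointed}, $\K$ is pointed and satisfies Axiom~C together
with D1 or D2.

\subsection{Additive maps}

Call $k:A\to B$ \emph{additive} if $(k,k)$ is summable. Any composite with an
additive factor is additive. For additive $k$, put
$$H_k(X)=\{\,yk\mid y:B\to X\,\}.$$

\begin{lemma}\label{lem:group}
$H_k(X)$ is an abelian group under $+$, functorially in $X$.
\end{lemma}

\begin{proof}
Any two elements are summable. The condition $yk+zk\in H_k(X)$ holds at
$(0,0)$, $(y,0)$ and $(0,z)$, and so by replacement at $(y,z)$. Taking $X=B+B$,
we find $\mu:B\to B+B$ with $\mu k=(k,k)$. It follows that $(k,k,k)$ is
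summable, which gives associativity.

The condition on $(y,z)$ that $yk+wk=zk$ for some $w$ holds at $(0,y)$, $(y,y)$
and $(0,0)$. So it holds at $(y,0)$, which gives inverses.
\end{proof}

\begin{proposition}\label{prop:additive-split}
Every additive monomorphism $k:A\to B$ splits.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:balanced} we may assume D1. Let $\PP$ consist of the
spans $(R;r,r')$ such that for every $u:B\to R$ there is an $\ell:R\to A$ with
$$ruk-r'uk=k\ell uk\quad\text{in }H_k(B).$$
It contains $(B;1,1)$ and $(A;k,0)$, and it is closed under restriction. It is
closed under reversal and composition because $uk$ is additive, so that the
maps $\ell uk$ form the group $H_{uk}(A)$.

For coproducts, let $u:B\to\coprod R_i$ have components $u_i$, and choose
$\ell_i$ for each $u_i$. The element
$$\textstyle(\coprod r_i)uk-(\coprod r'_i)uk-(\coprod k\ell_i)uk$$
of $H_k(\coprod_iB)$ has zero components, so it is zero by
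Lemma~\ref{lem:mono}. Composing with the codiagonal shows that $\ell=[\ell_i]$
works for $u$.

By Lemma~\ref{lem:induction}, $(B;1,e)\in\PP$. Taking $u=1$ gives $k=k\ell k$,
and so $\ell k=1$.
\end{proof}

Let $\A$ consist of the objects whose identity map is additive. Let $\C$
consist of the objects with no non-zero subobject in $\A$.

\begin{proposition}\label{prop:decomp}
The coproduct functor $\A\times\C\to\K$ is an equivalence. The category $\A$ is
abelian with split short exact sequences, and $\C$ has no non-zero additive
maps.
\end{proposition}

\begin{proof}
The image of an additive map is a retract of its domain. So the inclusion of
the image is additive, hence split, and the image lies in $\A$. It follows that
an additive map with domain or codomain in $\C$ is zero. In particular there
are no non-zero maps between $\A$ and $\C$ in either direction.

Since $\A$ is closed under quotients and coproducts, each $B$ has a largest
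subobject $A$ in $\A$. By Proposition~\ref{prop:additive-split} and
Lemma~\ref{lem:summand} we have $B=A+C$, and $C\in\C$ by maximality. By
Lemma~\ref{lem:mono}, any map $A+C\to A'+C'$ sends $A$ into $A'$ and $C$ into
$C'$. This proves the equivalence.

By Lemma~\ref{lem:group}, $\A$ is additive. Its idempotents split, and each of
its maps is a split epimorphism followed by a split monomorphism. So it is
abelian, with split short exact sequences.
\end{proof}

The projections of $\K$ onto $\A$ and $\C$ are both left and right adjoint to
the inclusions. So the two factors are locally presentable, and they inherit
our axioms.

\subsection{The additive factor}

\begin{proposition}\label{prop:AB5}
A locally presentable abelian category with split short exact sequences is a
Grothendieck category.
\end{proposition}

\begin{proof}
We first prove the following claim. Let $(A_j)_{j<\mu}$ be subobjects of $X$,
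put $X_j=\bigvee_{i<j}A_i$, and suppose that $A_j\cap X_j=0$ for all $j$. Then
the map from $A=\bigoplus A_j$ to $X$ is a monomorphism.

Choose a regular $\kappa>|\mu|$ such that the category is locally
$\kappa$-presentable and $A$ is $\kappa$-presentable. Choose an infinite
$\theta$ bounding $|\Sub A|$ and the number of maps between any two
$\kappa$-presentable objects, and put $\lambda=\theta^+$. Embed
$$M=\prod_{j<\mu,\ \alpha<\lambda}X/X_j$$
in a coproduct $F=\bigoplus_{s\in S}G_s$ of $\kappa$-presentable objects, and
write $F(S')$ for the summand indexed by $S'\subseteq S$. For
$\eta:\mu\to\lambda$, let $y^\eta:X\to M$ have as its $(j,\alpha)$-component
the projection if $\alpha=\eta(j)$, and zero otherwise. The restriction of
$y^\eta$ to $A_j$ depends only on the $\eta(i)$ with $i\le j$.

We recursively choose $\eta(j)$ and disjoint sets $S_j\subseteq S$ of
cardinality less than $\kappa$. We require that $y^\eta$ map $A_j$ into
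$F(\bigcup_{i\le j}S_i)$, with monic component $A_j\to F(S_j)$.

At stage $j$, put $S'=\bigcup_{i<j}S_i$. Let $c_\alpha:A_j\to F$ be the
restriction of $y^\eta$ that results from choosing $\eta(j)=\alpha$. Let
$c'_\alpha$ and $c''_\alpha$ be its components in $F(S')$ and
$F(S\setminus S')$. By counting, there are $\alpha\ne\beta$ with
$c'_\alpha=c'_\beta$ and $\ker c''_\alpha=\ker c''_\beta$. On this common
kernel $c_\alpha-c_\beta$ vanishes. But $c_\alpha-c_\beta$ is monic, since its
$(j,\alpha)$-component is $A_j\to X/X_j$. So $c''_\alpha$ is monic. Put
$\eta(j)=\alpha$, and choose $S_j$ so that $c''_\alpha$ factors through
$F(S_j)$.

Retractions $F(S_j)\to A_j$, extended by zero, now give a map $F\to A$. The
composite $A\to X\to F\to A$ sends $A_j$ into $\bigoplus_{i\le j}A_i$, with the
identity as its $j$-component. By induction on $j\le\mu$, it restricts to an
automorphism of each $\bigoplus_{i<j}A_i$. This proves the claim.

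Next let $(X_j)_{j<\mu}$ be a continuous chain of subobjects, with $X_0=0$ and
$\mu$ a limit ordinal. Suppose that $Y\cap X_j=0$ for all $j$. Choose
complements $X_{j+1}=X_j\oplus A_j$. The claim, applied to $Y,A_0,A_1,\ldots$,
gives $Y\cap\bigvee X_j=0$. The subobjects disjoint from $Y$ are therefore
closed under joins of continuous chains, and hence under directed joins
\cite[Corollary~1.7]{AR}.

Finally let $Y$ be any subobject and $(X_j)$ any directed family. Apply the
last conclusion to a complement of $\bigvee(Y\cap X_j)$ in $Y\cap\bigvee X_j$.
The complement must be zero, which is Grothendieck's axiom AB5.
\end{proof}

\subsection{The combinatorial factor}

We now work in $\C$. If $(f,gf)$ is summable, then $gf$ is additive, and so
$gf=0$.

\begin{lemma}\label{lem:partition}
\begin{enumerate}[(i)]
\item If $\sum f_i=1_B$, then $B=\coprod B_i$, where $f_i$ is the projection
onto $B_i$.
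\item If $u:V\to\coprod Y_i$ is a split monomorphism, then $V=\coprod V_i$,
where $u$ maps $V_i$ into $Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $x+y=1$. Then $xx+xy=x=xx+yx$, so $xy=yx$ by
Lemma~\ref{lem:cancel}. As $(yx,xy)$ is summable, $xy$ is additive and hence
zero. Thus $x$ is idempotent, and so each $f_i$ is idempotent. For $j\neq i$ the
pair $(f_i,f_jf_i)$ is summable, so $f_jf_i=0$. Split $f_i$ as $s_ih_i$ through
$B_i$. Then $(h_i)$ is summable, and is inverse to $[s_i]$.

(ii) Let $[\rho_i]$ be a retraction of $u$. Then $\sum\rho_iu_i=1$, and (i)
gives $V=\coprod V_i$. On $V_i$ the map $u_i$ is split monic. So every other
$u_j$ factors through it there, and is therefore zero there.
\end{proof}

\begin{proposition}\label{prop:C-split}
Every monomorphism $\iota:A\to B$ in $\C$ splits.
\end{proposition}

\begin{proof}
Again we may assume D1. Call a span $(R;r,r')$ \emph{good} if it has the
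following property. Whenever $j:V\to B$ is a summand and $u:V\to R$ satisfies
$ru=j$, there is a decomposition $V=V'+V''$ with $V''\le A$ and with $r'u=j$ on
$V'$. Let $\PP$ consist of the good spans whose reverse is also good.

The span $(A;\iota,0)$ is good, since $\iota u=j$ implies $V\le A$. Its reverse
is good, since $j=0$ implies $V=0$. The identity span is good. Goodness is
clearly preserved by restriction, and it is preserved by composition, by
decomposing twice.

For coproducts, a map $u:V\to\coprod R_i$ with $ru=j$ is split monic. By
Lemma~\ref{lem:partition}(ii), $V=\coprod V_i$ with $V_i$ mapping into $R_i$.
We can then decompose each $V_i$ separately.

Thus $(B;1,e)$ is good, by Lemma~\ref{lem:induction}. So $B=V'+V''$ with
$V''\le A$, where $e$ is the identity on $V'$. As $e$ vanishes on $A$, it is the
projection onto $V'$, and $A=V''$.
\end{proof}

\begin{proposition}\label{prop:etendue}
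$\C\simeq\Par(\T)$ for a Boolean \'etendue $\T$.
\end{proposition}

\begin{proof}
Every subobject is now a summand, and $\Sub(X+Y)\cong\Sub X\times\Sub Y$ by
Lemma~\ref{lem:partition}(ii). So each $\Sub X$ is a complete Boolean algebra.

Let $(V_i)$ be a partition of $X$, that is, a disjoint family with join $X$. A
section of $\coprod V_i\to X$ gives $X=\coprod V'_i$ with $V'_i\le V_i$, and
disjointness forces $V'_i=V_i$. So partitions are the same as coproduct
decompositions.

Call a map \emph{total} if its kernel is zero, and let $\E$ be the category of
all objects and total maps. It is closed under coproducts. A map in $\C$
amounts to a total map defined on a subobject, namely on the complement of its
kernel.

If $f:V\to\coprod Y_i$ is total, then the $f^{-1}Y_i$ partition $V$. They are
clearly disjoint; let $V'$ be the complement of their join. The image of $V'$
is a coproduct of subobjects of the $Y_i$. A section embeds the $i$th of these
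in $V'\cap f^{-1}Y_i=0$. So $V'=0$.

Let $p:X\to Y$ be total. Every non-zero subobject of $X$ contains a non-zero
one on which $p$ is monic, obtained by taking a section over the image. By
Zorn's lemma, $X$ is a coproduct of subobjects of $Y$ in $\E/Y$. By the
previous paragraph, maps between such coproducts are described by partitions
exactly as in Section~\ref{sect:review}. Hence
$$\E/Y\simeq\Sh(\Sub Y).$$

Since $\C$ is pointed, it has a single strong generator $G$, namely the
coproduct of a generating set. Every object embeds in a copower of $G$. So it
is a coproduct of subobjects of $G$, and it has a total map to $G$.

Let $\T$ be the category of sheaves on $\E$ for the topology generated by
partitions. The subobjects of $G$ form a small dense subsite, so $\T$ is a
Grothendieck topos. Representables are sheaves, $G$ has full support in $\T$,
and the comparison lemma gives $\T/Y\simeq\Sh(\Sub Y)\simeq\E/Y$ for each $Y$ in
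$\E$. Thus $\T$ is a Boolean \'etendue, and $\E$ consists of its objects which
admit a map to $G$. These are the projectives, and $\C$ is their category of
partial maps.
\end{proof}

Propositions~\ref{prop:par}, \ref{prop:decomp}, \ref{prop:AB5}
and~\ref{prop:etendue} together give our first main result.

\begin{theorem}\label{thm:pointed}
Let $\K$ be a pointed locally presentable category.
\begin{enumerate}[(i)]
\item Every epimorphism of $\K$ splits if and only if
$\K\simeq\A\times\Par(\T)$, with $\A$ a spectral category and $\T$ a Boolean
\'etendue.
\item $\K$ is exact and its regular epimorphisms split if and only if
$\K\simeq\A\times\Sh(\BB)_*$, with $\A$ a spectral category and $\BB$ a
complete Boolean algebra.
\end{enumerate}
\end{theorem}

\begin{example}
The hypotheses cannot be dropped. The duals of the categories of pointed sets
and of vector spaces are exact and monadic over $\Set$, and their epimorphisms
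split. But they are not locally presentable, and Lemma~\ref{lem:mono} fails in
both.

The category of vector spaces equipped with a subspace satisfies Axiom~C, but
neither D1 nor D2. Its monomorphism $(0\subseteq k)\to(k\subseteq k)$ does not
split.
\end{example}

\section{General bases}\label{sect:general}

\begin{theorem}\label{thm:general}
Let $\K$ be a locally presentable category.
\begin{enumerate}[(i)]
\item If every epimorphism of $\K$ splits, then each $\K_U$ is equivalent to a
product $(\A/W)_+\times\Sh(\BB)_+\times\Par(\T)$.
\item If $\K$ is exact, then its regular epimorphisms split if and only if each
$\K_U$ is equivalent to a product $(\A/W)_+\times\Sh(\BB)_+\times\Sh(\BB')_*$.
\end{enumerate}
Here $\A$ is spectral, $W\in\A$, $\BB$ and $\BB'$ are complete Boolean algebras,
and $\T$ is a Boolean \'etendue, all depending on $U$.
\end{theorem}

\begin{proof}
A regular epimorphism of $\K$ lies in some $\K_U$ along with its kernel pair,
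and regular epimorphisms split in each of the listed factors. This gives the
``if'' part of (ii).

For the rest we may assume Axiom~C together with D1 or D2. Passing to $\K/U$, we
may also assume that $U=1$. Then $\K_+$ consists of the objects which have a
point. By Corollary~\ref{cor:pointed} and Theorem~\ref{thm:pointed}, we have
$\K_*\simeq\A\times\Par(\T_0)$. Write $L=1+1$, with coprojections $w$ and $*$,
and take $*$ as its base point. Points of a pointed object $X$ are then the
same as pointed maps $L\to X$.

\emph{Step 1: the object $L$.} Let $w_1,w_2$ be the two copies of $w$ in
$L+_1L$, and let $\varphi$ be a pointed endomorphism of $L$. The point
$[w_1,w_2]\varphi w$ corresponds to a pointed map $L\to L+_1L$. Its first
component is $\varphi$, because the first projection takes $[w_1,w_2]$ to the
identity. Its sum is $1$, because the codiagonal takes $[w_1,w_2]$ to the
constant map at $w$.

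Write $L=(W,P+1)$. By Lemma~\ref{lem:partition}(i), every partial endomorphism
of $P$ is a partial identity. Let $D$ be the complement of the diagonal in
$P\times P$. A section of the first projection $D\to P$ over its image gives a
partial endomorphism without fixed points, so $D=0$. Thus $P$ is subterminal as
well as projective, and
$$\K_*\simeq\A\times\Sh(\BB)_*\times\Par(\T),$$
where $\Sh(\BB)=\T_0/P$ and $\T=\T_0/\neg P$. Under this equivalence
$L=(W,1+1,0)$. In the exact case $\Par(\T)$ has the form $\Sh(\BB')_*$.

\emph{Step 2: forgetting the base point.} Membership of each of the three
factors is independent of the choice of base point.

Indeed, $X$ lies in $\A$ exactly when the two maps $X^2\to X^3$ given by
$(x,x,z)$ and $(x,z,z)$ factor through no common proper subobject. For this
holds in an abelian category, whereas in $\Par(\T_0)$ their images miss the
non-zero part of $0\times X\times0$. Next, $X$ lies in $\Par(\T)$ exactly when
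it has only one point and has no non-terminal quotient in $\A$. Finally, $X$
lies in $\Sh(\BB)_*$ exactly when it has no non-terminal quotient in either of
the other two factors.

We obtain full subcategories $\K^1,\K^2,\K^3$ of $\K_+$. The product functor
$\K^1\times\K^2\times\K^3\to\K_+$ is essentially surjective and faithful. It is
full, because any map can be made pointed by choosing a point of its domain.
So it is an equivalence.

\emph{Step 3: an embedding.} Consider the functor
$$J:\K_+\to\K_*/L,\qquad X\mapsto(X+1\to1+1).$$
We claim that the split monomorphism $i:X\to X+1$ is the fibre over $w$.

Let $t:V\to X+1$ lie over $w$. Choose a point $x$ of $X$, and let $c:X\to X+1$
be constant at $ix$. Then $t(c,*)$ and $t(c,ix)$ are both constant at $ix$. By
Corollary~\ref{cor:term}, $t=t(i,*)=t(i,ix)$, and this factors through $i$.

The claim follows, and it shows that $J$ is fully faithful. Since $J$ is
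defined in terms of the terminal object and coproducts of $\K_+$, it is the
product of the corresponding functors $J^1,J^2,J^3$ for the three factors.

\emph{Step 4: the images.} The image of $J^1$ is contained in $(\A/W)_+$.
Conversely, let $p:E\to W$ be an epimorphism in $\A$, and let $s$ be a pointed
section. Write $w$ also for its component in $W$. Take $w$ and $sw$ as new base
points of $W$ and $E$. By Step~2 the two objects still lie in $\A$. So
$E=X+_1W$, where $X$ is the fibre of $p$ over $w$. In $\K^1$ we have $W=1+1$,
and so $E=X+1$, compatibly with $p$ and with the original base points. Thus
$\K^1\simeq(\A/W)_+$.

Every object of $\Sh(\BB)_*$ is a retract of a copower of $1+1$. So every object
of $\K^2$ is a retract of a non-empty copower of $1$. The image of $J^2$
therefore consists of the retracts of non-empty copowers of the terminal object
of $\Sh(\BB)_*/(1+1)$. This is also the image of the corresponding embedding of
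$\Sh(\BB)_+$. Thus $\K^2\simeq\Sh(\BB)_+$.

Each object of $\K^3$ has just one point, so $\K^3\simeq\Par(\T)$.
\end{proof}

\begin{remark}
In (ii) one has to treat the supports separately, since regular epimorphisms do
not relate objects with different supports. For instance, every complete
lattice is an exact locally presentable category in which regular epimorphisms
split.
\end{remark}

\section{Many-sorted theories}\label{sect:many}

The many-sorted varieties are the locally strongly finitely presentable
categories of \cite{LR}. They are exact, and ``projective'' will mean
projective with respect to surjections. For a division ring $D$, write
$\Vect_D$ for its category of vector spaces.

\begin{theorem}\label{thm:many}
\begin{enumerate}[(i)]
\item Every algebra in a many-sorted variety $\K$ is projective if and only if
each $\K_U$ is equivalent to a product of categories of the forms $\Set_+$,
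$\Set_*$ and $(\Vect_D/W)_+$.
\item Every epimorphism splits in a pointed locally finitely presentable
category if and only if it is equivalent to a product of categories of the forms
$\Vect_D$ and $\Par(\Gamma\text{-}\Set)$, with $\Gamma$ a group.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:pointed} and~\ref{thm:general}. For
necessity, suppose that $\A\times\Par(\T_0)$ is locally finitely presentable. In
case (i) this category is $(\K/U)_*$.

Subobjects of a finitely presentable object are retracts, and so are finitely
presentable. They therefore satisfy the ascending chain condition. Since they
are also summands, each finitely presentable object is a finite coproduct of
minimal non-zero objects.

Thus $\A$ is generated by simple objects, and is a product of categories
$\Vect_D$. Likewise $\T_0$ is generated by projective atoms. Every map between
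these is invertible, so $\T_0$ is the topos of presheaves on a groupoid, that
is, a product of toposes $\Gamma$-$\Set$. This proves (ii). In the exact case
the groups are trivial by Proposition~\ref{prop:par}, and (i) follows from the
proof of Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
In the varieties of (i), each finitely presentable algebra is a retract of a
finitely generated free one. So finitary functors out of $\K$ preserve sifted
colimits, and the finite-product and finite-limit notions of Lawvere theory in
\cite{LR} agree over $\K$. This finitary property is weaker than the axiom of
choice, as modules over a von Neumann regular ring show, and we do not classify
the varieties that have it. See \cite{AU,Citkin} for work on the projectivity
of finitely presented algebras.
\end{remark}

\section{Lawvere theories}\label{sect:Lawvere}

Let $\K$ be the category of algebras for a monad with rank on $\Set$. It is exact
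and locally presentable, and $\K_+$ consists of the non-empty algebras. The
empty algebra, when there is one, is free. Write $|X|=\K(G,X)$ for the
underlying set of $X$, where $G$ is free on one generator. The category $\K_+$
and the functor $|-|$ determine all operations of positive arity.

\begin{theorem}\label{thm:wedderburn}
Every algebra for a finitary Lawvere theory is projective if and only if there
is an equivalence
$$\K_+\simeq\Set_+^{\,a}\times\Set_*^{\,b}\times
\bigl(\Mod\text{-}R\,/\,(R/\mathfrak a)\bigr)_+$$
under which the underlying set of $((S_i),(P_j),\,p:E\to R/\mathfrak a)$ is
$$\prod_{i=1}^aS_i^{m_i}\times\prod_{j=1}^bP_j^{n_j}\times p^{-1}(1+\mathfrak a).$$
Here $a,b\ge0$ and $m_i,n_j\ge1$ are integers, $R$ is a semisimple Artinian ring
(possibly zero), and $\mathfrak a$ is a right ideal. All such data occur.
\end{theorem}

The operations on the last factor are the $\sum x_kr_k$ with
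$1-\sum r_k\in\mathfrak a$. So $\mathfrak a=R$ gives modules, and
$\mathfrak a=0$ gives affine spaces.

\begin{proof}
Sufficiency is clear. For necessity, decompose $\K_+$ as in
Theorem~\ref{thm:many}, and let $G_i$ be the components of $G$. Since $|-|$ is
conservative, each functor represented by a $G_i$ takes some value with at least
two elements. So no $G_i+G_i$ is terminal.

Give $G+G$ any base point. It is the directed union of those pointed subobjects
which have finitely many non-trivial components, each finite or
finite-dimensional. Being finitely generated, it is equal to one of them. Hence
there are only finitely many factors.

In a factor $\Set_+$ or $\Set_*$, the object $G_i$ is finite and represents a
positive power. In the remaining factors it is an epimorphism $Q_i\to W_i$. The
kernel of $Q_i\oplus Q_i\to W_i$ is non-zero and finite-dimensional, and so the
same is true of $Q_i$. Thus $Q=(Q_i)$ is a generator of finite length for
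$\prod\Vect_{D_i}$. Its endomorphism ring $R$ is semisimple Artinian. Under the
equivalence with $\Mod$-$R$, the map $Q\to W$ becomes $R\to R/\mathfrak a$ for a
right ideal $\mathfrak a$. This object represents $p^{-1}(1+\mathfrak a)$.

That all the data occur follows by the usual argument for Lawvere's
characterization of varieties. The displayed functor is finitary, and is
represented by a projective object of whose non-empty copowers every object is a
quotient. So the comparison functor to the non-empty algebras for its theory is
fully faithful. A congruence on a non-empty free algebra is the image of a map
between objects of the displayed category. It therefore comes from an
equivalence relation there, and so the comparison is essentially surjective.
\end{proof}

Call a non-zero ring $R$ a \emph{ring of scalars} if it is von Neumann regular
and right self-injective, and every non-zero principal right ideal is isomorphic
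to $R$. Let $T_R$ be the monad on $\Set$ induced by its spectral category, so
that $T_RX$ is the injective hull of the free module $R^{(X)}$. Let $T_R^1$ be
the affine part of $T_R$: the set $T^1_RX$ is the fibre over $1$ of
$T_RX\to T_R1=R$.

We shall use Bumby's theorem \cite{Bumby} that two injective modules, each of
which embeds in the other, are isomorphic.

\begin{theorem}\label{thm:free}
Let $T$ be a monad with rank on $\Set$ which has an algebra with at least two
elements. Every $T$-algebra is free if and only if $T$ is isomorphic to the
identity monad, to $(-)+1$, or to $T_R$ or $T^1_R$ for a ring of scalars $R$.
\end{theorem}

\begin{proof}
Let $R$ be a ring of scalars. Its spectral category is monadic over $\Set$, being
exact and cocomplete with the projective regular generator $R$. The monad $T_R$
has rank because this category is locally presentable, and it follows that
$T^1_R$ has rank too. Every object is a coproduct of non-zero subobjects of $R$,
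and so is free.

Setting the extra variable equal to zero gives an isomorphism of monads
$T_R^1(-+1)\cong T_R$. So a $T^1_R$-algebra with a chosen element is a
$T_R$-algebra. It is therefore of the form $T^1_R(X+1)$, and is free. The first
two monads in the statement clearly have only free algebras.

Conversely, suppose that every algebra is free. We show first that $\K_+$ is not
a product of two non-trivial categories. If it were, there would be arbitrarily
large algebras of the form $(X,1)$. These would be free on arbitrarily large
sets, so every non-empty algebra would be a quotient of one of them, and the
second factor would be trivial.

By Theorem~\ref{thm:general}, $\K_+$ is therefore $\Set_+$, $\Set_*$, or
$(\A/W)_+$. Now consider the terminal algebra.

If it is free on the empty set, then $\K=\K_+$ is pointed. So $\K$ is $\Set_*$ or
$\A$, and every object is a copower of $G$. In the first case $G$ has two
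elements, and $T=(-)+1$. In the second case each non-zero subobject of $G$
contains a copy of $G$, and so is isomorphic to $G$ by Bumby's theorem. Thus
$R=\A(G,G)$ is a ring of scalars, and $T\cong T_R$.

Otherwise the terminal algebra is free on a non-empty set, and so has $G$ as a
retract. Then $G=1$, the category $\K_+$ is not pointed, and $T\emptyset$ is
empty. If $\K_+$ is $\Set_+$, then $T$ is the identity. If it is $(\A/W)_+$,
then the free algebra on a non-empty set $X$ is the codiagonal $W^{(X)}\to W$,
whose kernel is a copower of $W$. Every object of $\A$ is the kernel of some
epimorphism onto $W$, and so is a copower of $W$. As before $R=\A(W,W)$ is a
ring of scalars, and now $T\cong T_R^1$.
\end{proof}

\begin{example}
Division rings are rings of scalars, and they give Givant's varieties. There are
many others. Let $R$ be the maximal right quotient ring of a domain $D$. It is
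regular and right self-injective \cite[Chapter~XII]{St}. Each non-zero principal
right ideal is injective and contains a copy of $D$. It therefore contains a copy
of the injective hull $R$, and is isomorphic to $R$ by Bumby's theorem. So $R$ is
a ring of scalars.

If $D$ is the free algebra $k\langle x,y\rangle$, then $xD\cap yD=0$, and so
$R\cong R\oplus R$ as a right module. Every algebra for $T_R$ is then free,
although the free algebras on one and on two generators are isomorphic. This
happens in none of Givant's varieties.
\end{example}

\begin{thebibliography}{99}
\bibitem{Campion} T. Campion, Varieties where every algebra is projective?,
question on MathOverflow.
\end{thebibliography}

\end{document}
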